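\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hp}{\hat\psi}
\newcommand{\hf}{\tfrac12}

\title{The Ising Conformal Field Theory as Scaling Limit of Unfolded Anyonic Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shokrian Zini and Wang that Ising anyonic chains, with every boundary condition, have the Ising conformal field theory as strong scaling limit, and that Fourier transforms of the Temperley--Lieb generators converge to the Virasoro generators at rate $O(1/n)$. We unfold each open chain into a ring. All five cases, and both families of Virasoro operators, then follow from one Fourier identity of Koo--Saleur type and one estimate. The proof also extends the rate for the higher generators from energies $n^{1/4}$ to energies $n^{1/3}$, and removes the restriction to even $n$ for the periodic chain.
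\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conformal field theory (CFT) has infinitely many states, and a quantum computer has finitely many qubits. To simulate the first on the second, one needs finite systems that approximate both the states and the observables of the theory, with a known error. Anyonic chains \cite{golden} are natural candidates, since the chain built from $SU(2)_k$ is expected to converge to the unitary minimal model $M(k+2,k+1)$.

Shokrian Zini and Wang \cite{ZW} defined this convergence and proved it for $k=2$, the Ising model. Their main theorem \cite[Theorem 3.1]{ZW} identifies the limit for five types of boundary condition, recovers the Virasoro action, and bounds the errors. The proof is a long case analysis. Each Hamiltonian is diagonalized on its own, and the cosine and sine transforms that give the Virasoro generators require further separate computations.

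The case analysis can be avoided. Joining an open chain of Majorana operators to its mirror image produces a ring whose left and right moving modes agree up to sign. The length of the chain decides whether the ring is periodic or antiperiodic. On a ring, the Hamiltonian and both transforms are instances of a single Fourier identity. What remains is to estimate $\sin x-x$.

\section{Preliminaries and outline of main results}

\subsection{The Ising CFT}

For $\nu\in\{0,\hf\}$, let $\Psi_k$, $k\in\Z+\nu$, satisfy $\{\Psi_k,\Psi_l\}=\delta_{k+l,0}$ and $\Psi_k^\dagger=\Psi_{-k}$. The Fock space $\F_\nu$ has the orthonormal basis
\[
\Psi_{-k_1}\cdots\Psi_{-k_p}\Omega,\qquad k_1>\dots>k_p>0,
\]
where $\Psi_k\Omega=0$ for $k>0$, and $\Psi_0\Omega=\Omega/\sqrt2$ if $\nu=0$. We call $k_1,\dots,k_p$ the \emph{occupied modes} and write $\Pi=(-1)^p$. The Virasoro algebra acts with central charge $\hf$ by
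\begin{equation}\label{vir}
L_m=\sum_{k>m/2}\Big(k-\frac m2\Big)\Psi_{m-k}\Psi_k+\frac{1-2\nu}{16}\,\delta_{m,0}.
\end{equation}
The three irreducible modules of the Ising CFT are the even part $\chi_0$ of $\F_{1/2}$, its odd part $\chi_{1/2}$, and $\chi_{1/16}=\F_0$; see \cite{Gin}. The full CFT is $\bigoplus_h\chi_h\otimes\chi_h$. There $L_m$ and $\bar L_m$ act on the first and second factor, and $\LL_m=L_m+\bar L_m$. On a chiral module we put $\LL_m=L_m$.

\subsection{Ising anyonic chains}

Along an $SU(2)_2$ fusion path, the label $\hf$ alternates with labels in $\{0,1\}$. So the chain with end labels $(\hf,\hf)$ and $2n+1$ labels is $(\mathbb C^2)^{\otimes n}$. In terms of the Pauli matrices $X,Y,Z$, its Temperley--Lieb generators are
\[
e_j=\frac{1+u_j}{\sqrt2},\qquad u_{2j-1}=X_j,\qquad u_{2j}=Z_jZ_{j+1}.
\]
An end label $0$ or $1$ is imposed by fixing $Z_1$ or $Z_n$ and discarding the generator that would change it. As in \cite{ZW}, the periodic chain is $(\mathbb C^2)^{\otimes n}$ with the extra generator given by $u_{2n}=Z_nZ_1$. The table lists the five cases, an integer $N$ for each, and the limit $\V$. We assume $n\ge2$.
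\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
 & \W_n & \text{generators} & N & \V\\ \hline
\text{(a)} & (\hf,\hf) & e_1,\dots,e_{2n-1} & 2n+1 & \chi_0\oplus\chi_{1/2}\\
\text{(b)} & (0,0)\text{ or }(1,1) & e_2,\dots,e_{2n-2} & 2n-1 & \chi_0\\
\text{(c)} & (0,1)\text{ or }(1,0) & e_2,\dots,e_{2n-2} & 2n-1 & \chi_{1/2}\\
\text{(d)} & (\hf,0)\text{ or }(\hf,1) & e_1,\dots,e_{2n-2} & 2n & \chi_{1/16}\\
\text{(e)} & \text{periodic} & e_1,\dots,e_{2n} & n & \bigoplus_h\chi_h\otimes\chi_h
\end{array}
\]
In (b) and (c) we renumber $e_{j+1}$ as $e_j$, so that every open chain has generators $e_1,\dots,e_{N-2}$. Put $\theta=\pi/N$ and
\begin{equation}\label{ops}
H_n=-\sum_je_j,\qquad
O^c_m=-\sum_j\cos\big(m\theta(j+\hf)\big)e_j,\qquad
O^s_m=i\sum_j\sin\big(m\theta(j+1)\big)[e_j,e_{j+1}].
\end{equation}
The sums run over all generators, or all consecutive pairs of them, cyclically in case (e).

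\subsection{Outline of main results}

Theorem \ref{main} says that suitable scalings of the three operators \eqref{ops} converge to $\LL_0$, $\LL_m+\LL_{-m}$ and $i(\LL_m-\LL_{-m})$, with error bounds. Its proof, in Appendix \ref{proof}, treats all five cases together. After the unfolding there are four lemmas:
\begin{itemize}
\item a Fourier identity for Majorana bilinears on a ring (Lemma \ref{identity});
\item the parity of the vacuum, found by computing one trace in two ways (Lemma \ref{even});
\item the embedding of the chain into a Fock space (Lemma \ref{embed});
\item the comparison with $L_m$ at low energy (Lemma \ref{estimate}).
\end{itemize}
Only definitions are taken from \cite{ZW}. Appendix \ref{phases} deals with an index misprint in the original statement of cases (b) and (c).

\subsection{Previous works}

The solution of the Ising chain by free fermions is classical \cite{LSM}. The proof in \cite{ZW} follows the method of Fendley \cite{Fen}. For each boundary condition it finds raising and lowering operators, builds from them a candidate with the same commutators as the given operator, and removes the remaining ambiguity by charge conjugation or linear independence. The parity of the vacuum is found by comparing determinants. We need none of these steps.

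The closest work to our proof is that of Koo and Saleur \cite[Section 3.1]{KS}. Lemma \ref{identity} is their formula (3.13), which they derived for the antiperiodic ring. They deduced the limit $L_m\pm\bar L_{-m}$ with a fixed cutoff on the modes. Related operators for the periodic ring appear in \cite{Nig}. Our point is that this formula uses no anticommutation relations, so it applies unchanged to an unfolded open chain.

The unfolding is a lattice form of the method of images in boundary CFT \cite{Car}. Lemma \ref{even} is a direct check, in our setting, of Kitaev's Pfaffian rule for the parity of a ground state \cite{Kit}. The Cauchy--Schwarz step in Lemma \ref{estimate} is the usual way to bound a quadratic operator by the energy.

Osborne and Stottmeister \cite{OS} proved convergence of the Koo--Saleur operators for lattice fermions on a circle, with error estimates and applications to correlation functions. They use a different notion of limit, based on operator-algebraic renormalization.

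\section{Low energy scaling limits}

We recall the definitions of \cite{ZW}. Let $A_n$ be Hamiltonians on Hilbert spaces $\W_n$ of increasing finite dimension. Let $\W_n^M$ be the span of the eigenvectors with eigenvalue at most $M$.

\begin{dfn}\label{SL}
The sequence $(\W_n,A_n)$ has a \emph{strong scaling limit} if the following hold.
\begin{enumerate}
\item For each $i$, the $i$th eigenvalue of $A_n$ has a limit $\lambda_i$, and $\lambda_i\to\infty$.
\item There are isometries $\phi_n:\W_n\to\W_{n+1}$ which, for each $M\notin\{\lambda_i\}$ and all large $n$, restrict to unitaries $\W_n^M\to\W_{n+1}^M$.
\item On the colimit $\V^M$ of these unitaries, the operators $A_n$ converge.
\end{enumerate}
The limit is $\V=\bigcup_M\V^M$ with the resulting Hamiltonian.
\end{dfn}

A strong scaling limit comes with isometries $\rho_n:\W_n\to\V$. Operators $O_n$ on $\W_n$ have \emph{scaling limit} $O$ if all matrix elements of $\rho_nO_n\rho_n^\dagger$ converge to those of $O$. The rate of convergence up to energy $E$ is measured by
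\[
\|O_n-O\|_E:=\|(\rho_nO_n\rho_n^\dagger-O)P^E\|,
\]
where $P^E$ projects onto the states of energy at most $E$ for the limit Hamiltonian.

\section{The scaling limit of the Ising chains}

The scalings are the same in all five cases:
\[
\widetilde L_0=\frac{N}{2\sqrt2\,\pi}H_n+\beta_0,\qquad
\widetilde O^c_m=\frac{N}{\sqrt2\,\pi}O^c_m+\beta_m,\qquad
\widetilde O^s_m=\frac{N}{4\pi}O^s_m .
\]
The real numbers $\beta_m$ depend on the case and on $n$, and are chosen in the proof. Below, $C$ is an absolute constant and $E\ge1$.

\begin{thm}\label{main}
In each of the cases (a)--(e) the following hold.
\begin{enumerate}
\item $(\W_n,\widetilde L_0)$ has strong scaling limit $(\V,\LL_0)$. For $E<N/2$,
\[
\|\widetilde L_0-\LL_0\|_E\le C\,\frac{E^3}{N^2}.
\]
\item For integers $m\ne0$ with $E+|m|<N/2$,
\[
\|\widetilde O^c_m-(\LL_m+\LL_{-m})\|_E+\|\widetilde O^s_m-i(\LL_m-\LL_{-m})\|_E\le C\,\frac{(E+|m|)^3+m^4}{N^2}.
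\]
\end{enumerate}
In particular, all errors are $O(1/n)$ for $E=O(n^{1/3})$ and $|m|\le n^{1/4}$.
\end{thm}

\begin{rmk}
In \cite{ZW}, the rate for $|m|\le n^{1/4}$ is obtained on energies up to $n^{1/4}$, and case (e) is stated for even $n$. Our proof applies to the whole sequence and to any subsequence. So the periodic chain has the diagonal CFT as its limit for odd $n$ too, although an unproved remark in the appendix of \cite{ZW} predicts a different answer there.
\end{rmk}

\begin{rmk}
The printed statement of (b) and (c) in \cite{ZW} uses the weights \eqref{ops} without renumbering the generators. The proof there identifies these chains with case (a) for $n-1$, and this gives the renumbered weights used here. Proposition \ref{misprint} shows that the printed weights have the same limits, at rate $O(1/n)$ on fixed states, but that the uniform rate is false for them.
\end{rmk}

For the open chains, put $\widetilde L_{\pm m}=\hf(\widetilde O^c_m\mp i\widetilde O^s_m)$ for $0<m<N/2$. These operators have the properties that make up the Ising case of \cite[Conjecture 4.3]{ZW}.

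\begin{cor}\label{cor}
For fixed $m$, the operator $\widetilde L_m$ is a linear combination of $1$, the $e_j$ and the $[e_j,e_{j+1}]$, and $\widetilde L_m^\dagger=\widetilde L_{-m}$. It changes the $L_0$-energy by at most $|m|$, has norm $O(n^2)$, and satisfies $\|\widetilde L_m-L_m\|_{n^{1/3}}=O(1/n)$.
\end{cor}

\section{Future directions}

Our argument depends on free fermions and says nothing about the $SU(2)_k$ chains with $k\ge3$. Their convergence is described as open in \cite{EW}, and \cite{GJS} studies the anomalies of the Koo--Saleur operators in interacting chains. It would be useful to know whether the open chains can be unfolded at the level of the Temperley--Lieb algebra in a way that controls the low energy states. The conjectures of \cite{ZW} for open chains might then be reduced to periodic ones.

\appendix

\section{Obtaining the Virasoro modules and their generators}\label{proof}

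\subsection{Every chain is a ring}

The Jordan--Wigner operators
\[
\psi_{2j-1}=X_1\cdots X_{j-1}Z_j,\qquad \psi_{2j}=X_1\cdots X_{j-1}Y_j
\]
are hermitian and satisfy $\{\psi_a,\psi_b\}=2\delta_{ab}$ and $u_j=i\psi_j\psi_{j+1}$ for $j<2n$. In each case we use some of them, acting on a space $\U$. When their number is an even number $2d$, we define the \emph{parity}
\[
F=i^d\psi_1\cdots\psi_{2d}=u_1u_3\cdots u_{2d-1}.
\]
It is a hermitian involution that anticommutes with each of them.

\smallskip
\noindent\emph{Open chains.} In each of (a)--(d) we have operators $\psi_1,\dots,\psi_{N-1}$ on a space $\U$ of dimension $2^{\lfloor(N-1)/2\rfloor}$.
\begin{itemize}
\item In (a), use all the $\psi_a$ on $\U=\W_n$.
\item In (d), use $\psi_1,\dots,\psi_{2n-1}$. They commute with $Z_n$, so they act on $\U=\W_n$.
\item In (b) and (c), use $\psi_2,\dots,\psi_{2n-1}$, renumbered from $1$, on the eigenspace $\U$ of $Z_n$ that contains $\W_n$. The parity is then $Z_1Z_n$. So $\W_n$ is the subspace $F=1$ in (b) and $F=-1$ in (c).
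\end{itemize}
We unfold by extending $\psi_a$ to all $a\in\Z$ according to the rules
\begin{equation}\label{unfold}
\psi_0=\psi_N=0,\qquad \psi_{-a}=-(-1)^a\psi_a,\qquad \psi_{a+2N}=(-1)^N\psi_a .
\end{equation}
Put $\nu=\hf$ if $N$ is odd and $\nu=0$ if $N$ is even.

\smallskip
\noindent\emph{The periodic chain.} Use all $2N=2n$ operators on $\U=\W_n$. Here $F=X_1\cdots X_n$ commutes with every $u_j$, and $u_{2n}=-i\psi_{2n}\psi_1F$. We consider two extensions to $a\in\Z$, namely $\psi_{a+2N}=(-1)^{2\nu}\psi_a$ for $\nu=\hf$ and for $\nu=0$. Then $u_j=i\psi_j\psi_{j+1}$ holds for all $j$, on the sector $F=1$ if $\nu=\hf$ and on the sector $F=-1$ if $\nu=0$. We study each extension on all of $\U$, and restrict to its sector at the end.

\smallskip
In all cases, therefore, $\psi_{a+2N}=(-1)^{2\nu}\psi_a$. For $r=1,2$ and $m\in\Z$ define
\[
b_a^{(r)}=\frac i2[\psi_a,\psi_{a+r}],\qquad
T^{(r)}_m=-\sum_{a\bmod 2N}e^{-im\theta(a+r/2)}\,b^{(r)}_a .
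\]
On the chain, $b_j^{(1)}=u_j=\sqrt2e_j-1$ and $b_j^{(2)}=-iu_ju_{j+1}=-i[e_j,e_{j+1}]$.

For an open chain, \eqref{unfold} gives $b^{(r)}_{-r-a}=-(-1)^rb^{(r)}_a$. The only nonzero terms in a period are those with $1\le a\le N-1-r$ and their mirror images. Pairing them turns the exponential into a cosine for $r=1$ and a sine for $r=2$. For the periodic chain, we combine $m$ with $-m$ instead. Writing $\simeq$ for equality up to an additive real scalar, we get
\begin{equation}\label{dict}
\begin{aligned}
\text{open:}&& 2\sqrt2\,O^c_m&\simeq T^{(1)}_m, & 2O^s_m&=iT^{(2)}_m,\\
\text{periodic:}&& 2\sqrt2\,O^c_m&\simeq T^{(1)}_m+T^{(1)}_{-m}, & 2O^s_m&=i\big(T^{(2)}_m-T^{(2)}_{-m}\big).
\end{aligned}
\end{equation}
In the periodic case the scalar is the same in both sectors. Note also that $O_0^c=H_n$.

\subsection{The Fourier identity}

For $k\in\Z+\nu$ put
\[
\hp_k=\frac1{2\sqrt N}\sum_{a\bmod2N}e^{-ika\theta}\psi_a,
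\qquad\text{so that}\qquad
\psi_a=\frac1{\sqrt N}\sum_{k\bmod 2N}e^{ika\theta}\hp_k .
\]
Then $\hp_{k+2N}=\hp_k$ and $\hp_k^\dagger=\hp_{-k}$. Let $\delta$ be the indicator function of $2N\Z$. Summing a geometric series gives
\begin{equation}\label{car}
\begin{aligned}
\text{periodic:}&\quad \{\hp_k,\hp_l\}=\delta(k+l),\\
\text{open:}&\quad \{\hp_k,\hp_l\}=\delta(k+l)-\delta(k-l-N),\qquad \hp_{N-k}=-\hp_k .
\end{aligned}
\end{equation}
In the open case the second $\delta$ comes from the mirror term in $\{\psi_a,\psi_b\}=2\delta_{a,b}-2(-1)^a\delta_{a,-b}$, valid for $|a|,|b|<N$. The last relation follows by substituting $a\to-a$.

\begin{lem}\label{identity}
We have $T^{(r)}_m=4r\theta\,\Lambda^{(r)}_m+\gamma^{(r)}_m$, where
\begin{align*}
\Lambda_m^{(r)}&=\sum_{0<k-m/2<N}\frac{\sin\big(r\theta(k-\frac m2)\big)}{r\theta}\,\hp_{m-k}\hp_k,\\
\gamma_m^{(r)}&=-2\sum_{0<k-m/2<N}\sin\big(r\theta(k-\tfrac m2)\big)\{\hp_{m-k},\hp_k\}.
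\end{align*}
Each $\gamma^{(r)}_m$ is a real scalar. For $0<|m|<N$ it vanishes if the chain is periodic or $r=2$.
\end{lem}

\begin{proof}
Inserting the Fourier series of $\psi_a$ and $\psi_{a+r}$ gives
\begin{equation}\label{bond}
b^{(r)}_a=-\frac1N\sum_{k,l\bmod 2N}e^{i(k+l)(a+r/2)\theta}\sin\frac{r\theta(k-l)}2\;\hp_l\hp_k .
\end{equation}
The sum over $a$ in $T_m^{(r)}$ forces $l\equiv m-k$, so
\[
T_m^{(r)}=2\sum_{k\bmod2N}\sin\big(r\theta(k-\tfrac m2)\big)\hp_{m-k}\hp_k
=2\sum_{0<k-m/2<N}\sin\big(r\theta(k-\tfrac m2)\big)[\hp_{m-k},\hp_k].
\]
The second equality pairs $k$ with $m-k$. Now use $[A,B]=2AB-\{A,B\}$.

For $0<|m|<N$, by \eqref{car}, a nonzero anticommutator occurs only for an open chain and $k-m/2=N/2$. There the sine is $\sin(r\pi/2)$, which is zero for $r=2$.
\end{proof}

\subsection{The Fock space}

Let $I$ be the set of $k\in\Z+\nu$ with $0<k<N/2$ for an open chain, and with $0<k<N$ for the periodic chain. By \eqref{car}, the $\hp_k$ with $k\in I$ are annihilation operators satisfying the canonical anticommutation relations. Let $\U_0$ be their common kernel.

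The operators $\hp_{-k}\hp_k$, $k\in I$, are commuting projections. The unitary $\hp_k+\hp_{-k}$ flips the $k$th of them and commutes with the others. So applying ordered products of creation operators to an orthonormal basis of $\U_0$ gives an orthonormal basis of $\U$, and $\dim\U=2^{|I|}\dim\U_0$. Hence $\dim\U_0=1$, except for the periodic chain with $\nu=0$, where $\dim\U_0=2$.

\begin{lem}\label{even}
If $\nu=\hf$, then $F=1$ on $\U_0$.
\end{lem}

\begin{proof}
There are $2d$ Majorana operators, with $d=|I|$. Let $K$ be the sum of the $b_j^{(1)}$ over the bonds of the chain. Thus $K=-T_0^{(1)}$ for the periodic chain and $K=-\hf T_0^{(1)}$ for an open chain. The proof of Lemma \ref{identity} gives in both cases
\[
K=2\sum_{k\in I}\sin(k\theta)\,s_k,\qquad s_k=1-2\hp_{-k}\hp_k .
\]
The $s_k$ commute and take each pattern of signs exactly once. Since $F$ anticommutes with all modes, $F=\varepsilon\prod_ks_k$, where $\varepsilon$ is its value on $\U_0$. Hence
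\[
\operatorname{tr}(FK^d)=\varepsilon\,2^d\,d!\prod_{k\in I}2\sin(k\theta),
\]
which has the sign of $\varepsilon$.

Now expand $K^d$ in bonds. A nonempty product of an even number of distinct $\psi_a$ is traceless, since conjugation by one of its factors changes its sign. So a product of $d$ bonds contributes to the trace only if the bonds cover all $2d$ sites. They are then disjoint, and they are either all the odd bonds or, on the periodic chain, all the even bonds. The first product is $F$. The second is $i^d\psi_2\cdots\psi_{2d}(-\psi_1)$, which is also $F$. So the trace is positive.
\end{proof}

We now define a continuum space $\F$ with operators $\Psi_k$ and $\bar\Psi_k$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
 & \F & \Psi_k & \bar\Psi_k & \text{parity}\\ \hline
\text{open} & \F_\nu & \Psi_k & -\Psi_k & \Pi\ \ (\text{if }\nu=\hf)\\
\text{periodic, }\nu=\hf & \F_{1/2}\otimes\F_{1/2} & \Psi_k\otimes1 & \Pi\otimes\Psi_k & \Pi\otimes\Pi\\
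\text{periodic, }\nu=0 & \F_0\otimes\F_0\otimes\mathbb C^2 & \Psi_k\otimes1\otimes X & 1\otimes\Psi_k\otimes Y & \pm1\otimes1\otimes Z
\end{array}
\]
Define $L_m$ and $\bar L_m$ from $\Psi$ and $\bar\Psi$ by \eqref{vir}. In the first row $\bar L_m=L_m=\LL_m$. In the other two rows $L_m$ and $\bar L_m$ are the usual operators on the first and second factor, and $\LL_m=L_m+\bar L_m$.

\begin{lem}\label{embed}
After replacing every $\psi_a$ by $-\psi_a$ if necessary, there is an isometry $\rho:\U\to\F$ with
\begin{equation}\label{inter}
\rho\,\hp_k=\Psi_k\,\rho,\qquad \rho\,\hp_{N-k}=\bar\Psi_k\,\rho\qquad(|k|<N/2).
\end{equation}
For the periodic chain the first relation also holds for $|k|=N/2$. The range of $\rho$ is spanned by the basis vectors in which only these modes are occupied. When $F$ is defined, $\rho$ carries it to the parity in the table, for one choice of the sign.
\end{lem}

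\begin{proof}
First map $\U_0$ unitarily onto the space of vectors in $\F$ with no occupied mode, respecting the zero modes and the parity.
\begin{itemize}
\item If $\nu=\hf$, there are no zero modes, and the parity agrees by Lemma \ref{even}.
\item For an open chain with $\nu=0$, the hermitian involution $\sqrt2\,\hp_0$ acts on the line $\U_0$ by a sign. We make it $+1$ by negating all $\psi_a$ if necessary, which changes no bilinear.
\item For the periodic chain with $\nu=0$, the operators $\sqrt2\,\hp_0$, $\sqrt2\,\hp_N$ and $F$ are anticommuting hermitian involutions of the plane $\U_0$. In a suitable orthonormal basis they are $X$, $Y$ and $\pm Z$.
\end{itemize}
Extend the map by sending each creation operator to its partner in \eqref{inter}. This takes an orthonormal basis to an orthonormal set. The anticommutation relations, including those with the parity, are the same on both sides, so all the stated relations follow.
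\end{proof}

Restricting $\rho$ gives the isometries $\rho_n:\W_n\to\V$. In (a) and (d) we take all of $\U$. In (b) and (c) we take the even and the odd part, which land in $\chi_0$ and $\chi_{1/2}$. In (e), the sector $F=1$ with $\nu=\hf$ lands in $(\chi_0\otimes\chi_0)\oplus(\chi_{1/2}\otimes\chi_{1/2})$. The sector $F=-1$ with $\nu=0$ lands in an eigenspace of $1\otimes1\otimes Z$, which is a copy of $\chi_{1/16}\otimes\chi_{1/16}$.

The ranges of the $\rho_n$ increase with $n$, and the range of $\rho_n$ contains all states of $\V$ of energy less than $N/2$.

\subsection{The Hamiltonian}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We use \eqref{dict} and Lemma \ref{identity} with $m=0$. For an open chain, choose $\beta_0$ so that $\widetilde L_0=\hf\Lambda_0^{(1)}+\frac{1-2\nu}{16}$. For the periodic chain,
\[
\gamma_0^{(1)}=-2\sum_{0<k<N}\sin k\theta=
\begin{cases}-2/\sin(\theta/2),&\nu=\hf,\\ -2\cot(\theta/2),&\nu=0.\end{cases}
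\]
Choose $\beta_0$ so that $\widetilde L_0=\Lambda_0^{(1)}$ on the sector $F=1$. On the sector $F=-1$ we then have
\[
\widetilde L_0=\Lambda_0^{(1)}+\frac{\tan(\theta/4)}{2\theta},
\qquad 0\le\frac{\tan(\theta/4)}{2\theta}-\frac18=O(\theta^2).
\]

Consider a basis vector in the range of $\rho_n$. Let $k_1,\dots,k_p\le N/2$ be its occupied modes, listing both factors in case (e). It is an eigenvector of $\LL_0$ and of $\rho_n\widetilde L_0\rho_n^\dagger$, with respective eigenvalues
\[
\lambda=h+\sum_ik_i,\qquad \tilde\lambda=\tilde h+\sum_i\frac{\sin k_i\theta}\theta .
\]
Here $h\in\{0,\frac1{16},\frac18\}$ and $0\le\tilde h-h=O(\theta^2)$. Since $0\le x-\sin x\le x^3/6$ and $\sum k_i^3\le\lambda^3$, we get
\[
|\tilde\lambda-\lambda|=O\big(\theta^2(1+\lambda^3)\big).
\]
This is the error bound.

Since $\sin x\ge2x/\pi$ on $[0,\pi/2]$, we also have $\tilde\lambda\ge2\lambda/\pi$. Fix $M$ outside the spectrum of $\LL_0$. Only the finitely many basis vectors with $\lambda\le\pi M/2$ can have $\tilde\lambda\le M$, and for each of them $\tilde\lambda\to\lambda$. Hence $\rho_n\W_n^M=P^M\V$ for all large $n$. In particular the ordered eigenvalues converge to those of $\LL_0$. The maps $\phi_n=\rho_{n+1}^\dagger\rho_n$ are isometries because the ranges increase. They satisfy Definition \ref{SL} with $\V^M=P^M\V$ and limit Hamiltonian $\LL_0$.
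\end{proof}

\subsection{The higher Virasoro generators}

In the next lemma, $P^E$ is the spectral projection of $\LL_0$ on $\F$.

\begin{lem}\label{estimate}
If $m\ne0$ and $E+|m|<N/2$, then
\[
\big\|\big(\rho\Lambda_m^{(r)}\rho^\dagger-L_m+(-1)^r\bar L_{-m}\big)P^E\big\|=O\Big(\theta^2\big((E+|m|)^3+m^4\big)\Big),
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Let $v=P^Ev$ be a unit vector. No mode above $E$ is occupied in $v$, so $v$ lies in the range of $\rho$, and $\hp_k\rho^\dagger v=0$ for $E<k<N-E$. The remaining terms of $\Lambda_m^{(r)}$ have $k\le E$ or $k\ge N-E$. In the second group replace $k$ by $N-k$. All indices are then less than $N/2$ in absolute value, so \eqref{inter} gives
\[
\rho\Lambda_m^{(r)}\rho^\dagger v=
\sum_{m/2<k\le E}\!\frac{\sin r\theta(k-\frac m2)}{r\theta}\Psi_{m-k}\Psi_kv
\;-\;(-1)^r\!\!\sum_{-m/2<k\le E}\!\frac{\sin r\theta(k+\frac m2)}{r\theta}\bar\Psi_{-m-k}\bar\Psi_kv .
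\]
Replacing $\sin(r\theta x)/(r\theta)$ by $x$ turns the two sums into $L_mv$ and $\bar L_{-m}v$, by \eqref{vir}. The two errors have the same form, so it suffices to bound
\[
\sum_{m/2<k\le E}a_k\Psi_{m-k}\Psi_kv,\qquad |a_k|\le\theta^2\big(k-\tfrac m2\big)^3 .
\]

There are $O(|m|)$ terms with $k\le2|m|$. Each has norm $O(\theta^2|m|^3)$, so together they contribute $O(\theta^2m^4)$.

For $2|m|<k\le E$ we have $k-\frac m2\le E+|m|$ and $k-\frac m2\le2\sqrt{k(k-m)}$. The sum $R$ of these terms is a vector of energy at most $E+|m|$. For any unit vector $w$ of energy at most $E+|m|$,
\[
|\langle w,R\rangle|\le2\theta^2(E+|m|)^2\sum_{k>2|m|}\sqrt{k-m}\,\|\Psi_{k-m}w\|\cdot\sqrt k\,\|\Psi_kv\|\le2\theta^2(E+|m|)^3 .
\]
The last step is Cauchy--Schwarz together with $\sum_{k>0}k\,\Psi_k^\dagger\Psi_k\le\LL_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By \eqref{dict} and Lemma \ref{identity}, there is a real $\beta_m$ such that
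\[
\begin{aligned}
\text{open:}&& \widetilde O^c_m&=\Lambda^{(1)}_m, & \widetilde O^s_m&=i\Lambda^{(2)}_m,\\
\text{periodic:}&& \widetilde O^c_m&=\Lambda^{(1)}_m+\Lambda^{(1)}_{-m}, & \widetilde O^s_m&=i\big(\Lambda^{(2)}_m-\Lambda^{(2)}_{-m}\big).
\end{aligned}
\]
In the periodic case one constant serves both sectors, because $\gamma^{(r)}_{\pm m}=0$. All these operators preserve the parity sectors. Lemma \ref{estimate} replaces $\Lambda_m^{(1)}$ by $L_m+\bar L_{-m}$ and $\Lambda_m^{(2)}$ by $L_m-\bar L_{-m}$, within the stated error. Since $\LL=L=\bar L$ in the open case and $\LL=L+\bar L$ in the periodic case, both rows become $\LL_m+\LL_{-m}$ and $i(\LL_m-\LL_{-m})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Only the energy shift and the norm remain. The operator $\Lambda_m^{(r)}$ has at most $N$ terms, each of norm at most $1/\theta$, so its norm is $O(n^2)$. Let $\epsilon$ be the odd $2N$-periodic function equal to $\min(k,N-k)$ on $[0,N]$. By \eqref{inter}, $\hp_k$ lowers the $L_0$-energy by $\epsilon(k)$. So $\hp_{m-k}\hp_k$ changes it by $\epsilon(k-m)-\epsilon(k)$, which is at most $|m|$ in absolute value.
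\end{proof}

\section{The shifted weights in cases (b) and (c)}\label{phases}

This appendix is not used in the proof above. In our numbering, the weights printed in \cite{ZW} for cases (b) and (c) are those of \eqref{ops} with $j$ replaced by $j+1$.

\begin{prop}\label{misprint}
Use these shifted weights in cases (b) and (c).
\begin{enumerate}
\item For fixed $m$, with suitable real additive constants, $\widetilde O^c_m$ and $\widetilde O^s_m$ have the same scaling limits as before. Each matrix element converges at rate $O(1/n)$.
\item No scaling of the shifted $O_1^c$ approximates $L_1+L_{-1}$ within $O(1/n)$ on energies up to $n^{1/4}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) After scaling, the shift adds an operator $\sum_jf(j\theta)b_j^{(r)}$ plus a scalar, where $f$ and $f'$ are bounded uniformly in $n$. Subtract its vacuum expectation, which amounts to moving annihilators to the right in \eqref{bond}. Between two fixed states only boundedly many terms survive, and in them each of $k,l$ is within a bounded distance of $0$ or of $N$.

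If $k$ and $l$ are near the same point, the sine in \eqref{bond} is $O(1/N)$, and the sum over $j$ is $O(1/N)$. Otherwise the phase in \eqref{bond} is a constant times $(-1)^je^{ipj\theta}$ with $p$ bounded. Its partial sums are bounded, so summation by parts again gives $O(1/N)$.

(2) By \eqref{car}, $\psi_a=N^{-1/2}\sum_{|k|<N/2}\big(e^{ika\theta}-(-1)^ae^{-ika\theta}\big)\hp_k$. Put $x_j=\theta(j+\hf)$. Occupying the mode $k$ therefore changes the expectation of $u_j$ in a basis vector by
\[
D_k(j)=-\frac4N\big(\sin k\theta-(-1)^j\sin2kx_j\big).
\]
The shifted weight is $\cos\theta\cos x_j-\sin\theta\sin x_j$. Its first part sums to zero against $D_k$, by the symmetry $j\mapsto N-1-j$. For $k\le N/4$, the sum $\sum_j\sin x_j$ has order $N$, while $\sum_j(-1)^j\sin x_j\sin2kx_j$ is bounded. So occupying $k$ changes a diagonal entry of the shifted $O_1^c$ by a term of order $k/N^2$, up to an error $O(N^{-2})$.

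By (1), the multiplicative scaling must have order $N$. Moving one fermion from a fixed mode to a mode near $n^{1/4}/2$ then changes a diagonal entry by an amount of order $n^{-3/4}$. No additive constant can correct this, since all diagonal entries of $L_1+L_{-1}$ vanish.
\end{proof}

\end{document}
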